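\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\let\Re\relax\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\ep}{\epsilon}
\newcommand{\SLZ}{{\rm SL}(2,\mathbb Z)}
\newcommand{\FF}[4]{{\rm F}^{#1(#2)}_{#3,#4}}
\newcommand{\hyp}{{}_2F_1}
\newcommand{\nn}{\nonumber}

\begin{document}

\begin{center}
{\LARGE\sc Beyond the zero mode:\\[2mm]
Exact resurgence for modular graph functions\\[2mm] at any depth}

\vspace{8mm}\hrule\vspace{4mm}
\begin{tabular}{p{14cm}}
At the cusp, a modular graph function has a terminating perturbative expansion and a tower of exponentially small corrections. Dorigoni, Kleinschmidt and Treilis recovered these corrections from a deformed perturbative series, for the zero Fourier mode at depth two and under a hypothesis on the transseries parameter. We prove an unconditional reconstruction theorem for all Fourier modes, and for Poincar\'e seeds built from iterated integrals of any depth. The exact answer follows from the perturbative Borel transform by a universal sign rule at each singularity. We show that the one-parameter hypothesis holds for the original seeds, in every mode and for complex parameters. It fails in general for seeds that mix holomorphic and antiholomorphic integrals, and we compute the term that it misses.
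\end{tabular}
\vspace{4mm}\hrule
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Closed-string amplitudes at genus one are expanded at low energies in modular graph functions (MGFs) \cite{DGGV}. These are $\SLZ$-invariant functions of the torus modulus $\tau$, with an expansion
\begin{equation}\label{qexp}
\sum_{M,N\ge0}L_{M,N}(y)\,q^M\bar q^N\,,\qquad y=\pi\Im\tau\,,\quad q=e^{2\pi i\tau}\,,
\end{equation}
whose coefficients are Laurent polynomials. They can be expressed through iterated integrals of holomorphic Eisenstein series and their complex conjugates \cite{Brown,GKS}, and the length of these integrals is called the depth. At depth two they are also given by Poincar\'e series over seeds of depth one \cite{DKS1,DKS2}.

In the Fourier mode $\ell=M-N$, the term of \eqref{qexp} with $\min(M,N)=0$ is the perturbative sector, and all other terms are exponentially smaller. The perturbative sector terminates, so it seems to know nothing about the rest. Dorigoni, Kleinschmidt and Treilis \cite{DKT}, building on \cite{DK1,DK2}, argued that it does. They multiplied the $n$-th coefficient of the seed by $n^{-\ep}$, which produces a factorially divergent tail. They then resummed the tail and found the correct $(q\bar q)^n$ terms as $\ep\to0$. This mechanism is known as Cheshire cat resurgence \cite{DU,KSTU}.

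Their result has three restrictions. It concerns only the zero mode, so it says nothing about the functions that are odd under $\tau\to-\bar\tau$. It concerns only depth two. Finally, it is conditional: the part of the transseries parameter that survives at $\ep=0$ is not fixed by the Stokes discontinuity and is postulated. The extension to non-zero modes and to odd functions is posed as an open problem in \cite{DKT}.

The closest later work is by Dorigoni and Treilis \cite{DT}. They enlarged the family of seeds to include Bessel functions and used the spectral decomposition to obtain the exponentially small terms, again in the zero mode. For Lambert series with characters, the analogous transseries parameter is conjectured in \cite{BD}. The \emph{undeformed} depth-two functions have been Fourier expanded by other methods \cite{DD,DHK,DKS1,DKS2,DGW}, and the L-values in their non-zero modes were related to convolution sums by Fedosova and Klinger-Logan \cite{FKL}. We know of no earlier resurgent reconstruction of these Poincar\'e series in the non-zero modes, or beyond depth two.

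In this paper we remove the three restrictions, keeping the deformation of \cite{DKT}.
\begin{itemize}
\item Theorem 1 treats seeds $y^rS\overline T$, where $S$ and $T$ are $q$-series built from iterated integrals of any depth and $r$ is large enough. In every Fourier mode, the deformed perturbative series determines the sum over the non-trivial images of the seed exactly. As a corollary, an MGF of any depth and either parity is determined by perturbative data.
\item The one-parameter prescription of \cite{DKT} is exact if $S=1$ or $T=1$. Otherwise it misses an explicit term, which can survive at $\ep=0$.
\item Theorem 2 proves the hypothesis of \cite{DKT} for their seeds with three complex parameters, and gives the non-perturbative terms of all Fourier modes in closed form.
\end{itemize}

We apply the modular transformation of the seed \emph{before} summing over images, so that no Kloosterman sum has to be evaluated. The tools are classical. Section \ref{sec:single} uses Hecke's Mellin-transform argument \cite{Hecke}. Section \ref{sec:param} uses Estermann's functional equation to turn Kloosterman sums into Ramanujan sums, as in \cite{Motohashi,FKL}; similar combinations of hypergeometric boundary values appear in \cite{FKL}. An exact transformation of $\sum\sigma_a(n)q^n$ under $\tau\to-1/\tau$ was obtained by Voronoi summation in \cite{DKK}.

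\medskip
Section \ref{sec:rev} recalls the setting and the hypothesis of \cite{DKT}. Section \ref{sec:all} contains the analysis at arbitrary depth, and section \ref{sec:two} the explicit results at depth two. We conclude in section \ref{sec:conc}. Two appendices supply an unfolding formula and a hypergeometric lemma.

\section{Review}\label{sec:rev}

We first fix our notation for Poincar\'e series and then summarise what we need from \cite{DKS1,DKT}.

\subsection{Poincar\'e series and their Fourier modes}

Write $\tau_1=\Re\tau$ and $e(x)=e^{2\pi ix}$, and let $\Gamma_\infty\subset\SLZ$ be the stabiliser of the cusp. A periodic seed and its Poincar\'e series are
\begin{equation}
\varphi(\tau)=\sum_{\ell\in\ZZ}\varphi_\ell(y)e(\ell\tau_1)\,,\qquad
\Phi(\tau)=\sum_{\gamma\in\Gamma_\infty\backslash\SLZ}\varphi(\gamma\tau)=\sum_{\ell\in\ZZ}\Phi_\ell(y)e(\ell\tau_1)\,.
\end{equation}
A non-trivial coset has lower row $(c,d)$ with $c\ge1$, and upper-left entry $A$ with $Ad\equiv1\bmod c$. We set
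\begin{equation}\label{X}
\lambda=\frac{4\pi^2}{c^2}\,,\quad X=-2\pi i\Big(\tau+\frac dc\Big)\,,\qquad\text{so that}\qquad
\gamma\tau=\frac Ac+\frac{i\lambda}{2\pi X}\,,\quad y(\gamma\tau)=\frac{\lambda y}{|X|^2}\,,
\end{equation}
and $\Re X=2y$. The image of a $q$-series $S=\sum s_nq^n$ is
\begin{equation}\label{Sgamma}
S_\gamma(X):=S(\gamma\tau)=\sum_n s_n\,e(nA/c)\,e^{-\lambda n/X}\,.
\end{equation}
As a function of $X$, it depends only on $c$ and $d\bmod c$. The symbol $\sum_{c,d}$ will denote the sum over $c\ge1$ and $d\in(\ZZ/c\ZZ)^\times$.

Suppose that
\begin{equation}\label{Bdef}
X^{-r}S_\gamma(X)=\int_0^\infty e^{-pX}B_S(p)\,\dd p\,,
\end{equation}
with $B_S$ continuous and polynomially bounded, and likewise for a second series $T$. We suppress the dependence of $B_S$ on $r,c,d$. For the constant series, $B_1(p)=p^{r-1}/\Gamma(r)$. In appendix \ref{app:unfold} we show that an absolutely convergent Poincar\'e series with seed $y^rS\overline T$ has the modes
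\begin{align}
\Phi_\ell(y)-\varphi_\ell(y)&=y^re^{-2|\ell|y}\int_0^\infty e^{-4yt}\rho(t)\,\dd t\,,\nn\\
\rho(t)&=\sum_{c,d}e(\ell d/c)\,\lambda^r\,B_S(t+\ell_+)\,\overline{B_T(t+\ell_-)}\,,\qquad \ell_\pm=\max(\pm\ell,0)\,,\label{unfold}
\end{align}
provided the sum and the integral converge absolutely.

\subsection{Depth-two seeds and the transseries hypothesis}

The even depth-two functions of \cite{DKS1} solve
\begin{equation}\label{Lap}
\big(\Delta-s(s-1)\big)\FF+smk={\rm E}_m{\rm E}_k\,,\qquad s\in\{k-m+2,k-m+4,\dots,k+m-2\}\,,
\end{equation}
for $2\le m\le k$. Here $\Delta=4(\Im\tau)^2\partial_\tau\partial_{\bar\tau}$, and ${\rm E}_k$ is the non-holomorphic Eisenstein series in which $q^N$ and $\bar q^N$ have the coefficient
\begin{equation}\label{EkN}
{\rm E}_{k,N}(y)=\frac{2N^{k-1}\sigma_{1-2k}(N)}{\Gamma(k)}\sum_{h\ge0}\frac{(k-h)_{2h}}{h!\,(4Ny)^h}\,.
\end{equation}
As usual $\sigma_a(n)=\sum_{d|n}d^a$, and $(x)_n$ is the rising factorial. Up to multiples of $y^{k+m}$ and $y^{k-m+1}$, the seed of $\FF+smk$ is \cite{DKS1,DKT}
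\begin{equation}\label{seed2}
-\frac{4\,\zeta(2k)}{(2\pi)^{2k}\,\Gamma(m)\Gamma(k)}\sum_{j=1}^{m-1}\Gamma(k-j)\,g_j\,(4y)^{k-j}\sum_{n\ge1}\frac{\sigma_{2m-1}(n)}{n^{m+j}}\,(q^n+\bar q^n)\,,
\end{equation}
where
\begin{equation}\label{gj}
g_j=\sum_{h=1}^j(k-j+1-s)_{j-h}\,(k-j+s)_{j-h}\,(k-h+1)_{h-1}\,\frac{\Gamma(m+h-1)}{\Gamma(h)\Gamma(m-h+1)}\,.
\end{equation}
In the notation of the references, $g_j=\Gamma(k)\,g^+_{m,k,k-j,s}/\Gamma(k-j)$. The odd functions $\FF-smk$, with $m<k$, have seeds of the same shape with $q^n-\bar q^n$, with $0\le j\le m-1$ and with other coefficients \cite{DKS1}.

In \cite{DKT} the terms of \eqref{seed2} are embedded in the family $y^r\sum_n\sigma_a(n)n^b(q^n+\bar q^n)$ with $a,b,r\in\CC$. For generic parameters the large-$y$ expansion of $\Phi_0$ diverges. Let $\mathcal S_\pm$ be its lateral Borel sums, taken just above and just below the positive axis (see \cite{Intro} for background). Put $\theta=\frac\pi2(a+2b)$ and ${\rm NP}=(\mathcal S_+-\mathcal S_-)/(2i\cos\theta)$. The hypothesis made in section 3.1 of \cite{DKT} is
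\begin{equation}\label{hyp}
\Phi_0=\mathcal S_\pm+\sigma_\pm\,{\rm NP}=\frac{e^{-i\theta}\mathcal S_++e^{i\theta}\mathcal S_-}{2\cos\theta}\,,\qquad\sigma_\pm=\mp ie^{\pm i\theta}\,.
\end{equation}
For the deformed terms of \eqref{seed2}, $a$ is odd and $b\in\ZZ-\ep$. The right-hand side then becomes
\begin{equation}\label{avg}
\mathcal S_{\rm av}=\frac{e^{i\pi\ep}\mathcal S_+-e^{-i\pi\ep}\mathcal S_-}{2i\sin\pi\ep}\,.
\end{equation}

\section{Resurgent analysis at arbitrary depth}\label{sec:all}

We now isolate the property of iterated integrals that the argument needs. We then compute the function $B_S$ of \eqref{Bdef} for the deformed series and insert it into \eqref{unfold}.

\subsection{Admissible seeds}

We say that $S=\sum_{n\ge1}s_nq^n$ has \emph{order} $\kappa\ge1$ if two conditions hold. First, $\sum_{n\le x}|s_n|=O(x^\kappa)$. Second, there is a $J\ge0$ such that for every $\gamma$ with $c\ge1$
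\begin{equation}\label{H2}
S_\gamma(X)=\sum_{\substack{j\in\ZZ\\-J\le j\le\kappa}}X^j\sum_{N\ge0}u_{N,j}\,e^{-NX}\,,\qquad\Re X>0\,,
\end{equation}
with some coefficients $u_{N,j}$ depending on $c$ and $d$. The constant series $1$ is assigned order $0$. A seed is \emph{admissible} if it is a finite linear combination of terms
\begin{equation}\label{adm}
y^rS\,\overline T\,,\qquad r\in\ZZ\,,\quad r>1+\kappa_S+\kappa_T\,,
\end{equation}
where $S$ and $T$ have orders $\kappa_S$ and $\kappa_T$. We deform it by
\begin{equation}
S\to S^\ep=\sum_{n\ge1}n^{-\ep}s_nq^n\,,\qquad T\to T^\ep\,,\qquad 0\le\ep<\tfrac14\,,
\end{equation}
leaving the constant series unchanged. Since $S^\ep=O(y^{-\kappa_S})$ for all $y>0$, the Poincar\'e series converges absolutely, by comparison with Eisenstein series.

As an example, take $S=\sum\sigma_{1-2m}(n)n^{\kappa-1}q^n$ with integers $m\ge2$ and $1\le\kappa\le2m$. For $\kappa=1$ this is the Eichler integral of an Eisenstein series. It transforms with weight $2-2m$, up to a Laurent polynomial in $X$ of degree one. Raising $\kappa$ by one acts on $S_\gamma$ as a multiple of $X^2\partial_X$. Hence $j\le\kappa$ for $N=0$ and $j\le2\kappa-2m\le\kappa$ for $N\ge1$, and $S$ has order $\kappa$. It follows that the seeds of $\FF\pm smk$ are admissible for $k\ge m+2$.

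For general depth, consider the one-forms $\tau^jf(\tau)\dd\tau$, where $f$ is a holomorphic modular form for $\SLZ$ of weight $k_f$ and $0\le j\le k_f-2$. Let $\mathcal I$ be the $\CC[\tau]$-algebra generated by holomorphic modular forms and by all iterated integrals of these one-forms. It does not depend on the choice of base point.

\medskip\noindent
\textbf{Lemma 1.} \textit{Let $F$ be a polynomial in $y^{\pm1}$ and in elements of $\mathcal I$ and $\overline{\mathcal I}$, with $F(\tau+1)=F(\tau)$. Then $y^kF$ is admissible for every large enough integer $k$.}

\medskip\noindent
\textit{Proof.} Consider finite sums $\sum_h\tau^hU_h(q)$, where the $U_h$ are power series with polynomially bounded coefficients. They form an algebra closed under integration, so every $U\in\mathcal I$ has this form.

For fixed $f$, the span of the forms $\tau^jf\dd\tau$ is stable under $\SLZ$. By composition of paths, the iterated integrals of bounded length in finitely many such spans generate a finite-dimensional $\SLZ$-stable space. Moreover $\tau$, $c\tau+d$ and $\gamma\tau$ are linear in $X$ or in $X^{-1}$. Therefore $U(\gamma\tau)$ has the shape \eqref{H2}, with $|j|$ bounded independently of $\gamma$.

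The algebra $\mathcal I$ is stable under $\tau\to\tau+1$. Taking finite differences shows that the top coefficient $U_h$ lies in $\mathcal I$, and by descending induction so do the others. Hence each $U_h-U_h(0)$ has finite order. Finally, substituting $\tau=\tau_1+iy/\pi$ gives $F=\sum_h\tau_1^hF_h$, where each $F_h$ is a finite combination of terms $y^nS\overline T$ with $S,T$ of finite order. Periodicity forces $F=F_0$. \hfill$\square$

\subsection{The Borel transform of a single image}\label{sec:single}

Fix $S$ of order $\kappa\ge1$ and an integer $r>1+\kappa$. Unless stated otherwise, implied constants are independent of $c,d,N$ and $\ep$.

We first bound the coefficients in \eqref{H2}. From \eqref{Sgamma},
\begin{equation}\label{Sbound}
S^\ep_\gamma(X)=O\big((c^2|X|^2/\Re X)^\kappa\big)\,.
\end{equation}
The functions $f_j(X)=\sum_Nu_{N,j}e^{-NX}$ have period $2\pi i$, so $S_\gamma(X+2\pi ih)=\sum_j(X+2\pi ih)^jf_j(X)$. Let $h=1,2,\dots$ take as many values as $j$ does. The matrix of this linear system is of Vandermonde type, is independent of $\gamma$, and is invertible on the closed rectangle $0\le\Re X\le1$, $0\le\Im X\le2\pi$. Thus $f_j=O(c^{2\kappa}(\Re X)^{-\kappa})$ for $0<\Re X\le1$. Taking Fourier coefficients on $\Re X=1/(N+1)$ gives
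\begin{equation}\label{ubound}
u_{N,j}=O\big(c^{2\kappa}(N+1)^\kappa\big)\,.
\end{equation}

Next consider, for $\Re w>\kappa$,
\begin{equation}
\Lambda(w)=\int_0^\infty S_\gamma(X)X^{-w-1}\dd X=\Gamma(w)\lambda^{-w}\sum_{n\ge1}\frac{s_n\,e(nA/c)}{n^w}\,.
\end{equation}
The function $S_\gamma$ decays exponentially as $X\to0^+$. It differs from $P(X)=\sum_ju_{0,j}X^j$ by an exponentially small amount as $X\to\infty$. Hence
\begin{equation}
\Lambda(w)=\int_0^1S_\gamma\,X^{-w-1}\dd X+\int_1^\infty(S_\gamma-P)\,X^{-w-1}\dd X+\sum_j\frac{u_{0,j}}{w-j}\,,
\end{equation}
where both integrals are entire and bounded in vertical strips. The same argument applied to $(X\partial_X)^nS_\gamma$ shows that $\Lambda$ decays faster than any power in vertical strips. For $\Re w<-J-\kappa-1$ the three terms recombine into $\int_0^\infty(S_\gamma-P)X^{-w-1}\dd X$. By \eqref{ubound} we may integrate this termwise:
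\begin{equation}\label{dual}
\Lambda(w)=\sum_{N\ge1}\sum_ju_{N,j}\,\Gamma(j-w)\,N^{w-j}\,.
\end{equation}

The deformation shifts the argument of the Dirichlet series. For $X>0$,
\begin{equation}
S^\ep_\gamma(X)=\lambda^\ep\int_{\Re w=\kappa+1}\frac{\Gamma(w)}{\Gamma(w+\ep)}\,\Lambda(w+\ep)\,X^w\frac{\dd w}{2\pi i}\,.
\end{equation}
Fix an integer $I>J+\kappa+2$ and move the contour to $\Re w=\frac12-I$. The poles of $\Lambda(w+\ep)$ with $j\le0$ are cancelled by zeros of $1/\Gamma(w+\ep)$. We therefore cross at most simple poles, at $w=0,-1,\dots,1-I$ and at $w=j-\ep$ with $j\ge1$. Using \eqref{dual} on the new contour, we find
\begin{align}
S^\ep_\gamma(X)={}&\sum_{n=0}^{I-1}v_nX^{-n}+\lambda^\ep\sum_{j\ge1}\frac{\Gamma(j-\ep)}{\Gamma(j)}\,u_{0,j}X^{j-\ep}\nn\\
&+\lambda^\ep\sum_{N\ge1}\sum_j\frac{u_{N,j}}{N^{j-\ep}}\int_{\Re w=\frac12-I}\frac{\Gamma(w)\Gamma(j-\ep-w)}{\Gamma(w+\ep)}\,(NX)^w\frac{\dd w}{2\pi i}\,,\label{shifted}
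\end{align}
with constants $v_n$. For $1\le X\le2$, every term of \eqref{shifted} other than the first sum is $O(c^{2\kappa})$ and continuous in $\ep\in[0,\frac14)$. By polynomial interpolation, the same is true of each $v_n$.

Now multiply by $X^{-r}$ and use $X^{w-r}=\int_0^\infty e^{-pX}p^{r-w-1}\dd p/\Gamma(r-w)$. We keep the notation $B_S$ for the function \eqref{Bdef} belonging to $S^\ep$. It is
\begin{equation}\label{B}
B_S(p)=\sum_{n=0}^{I-1}\frac{v_n\,p^{r+n-1}}{\Gamma(r+n)}
+\lambda^\ep\sum_{j\ge1}\frac{\Gamma(j-\ep)\,u_{0,j}\,p^{r-j-1+\ep}}{\Gamma(j)\Gamma(r-j+\ep)}
+\lambda^\ep p^{r-1}\sum_{N\ge1}\sum_j\frac{u_{N,j}}{N^{j-\ep}}\,G_j\Big(\frac pN\Big)\,,
\end{equation}
with
\begin{equation}
G_j(x)=\int_{\Re w=\frac12-I}\frac{\Gamma(w)\Gamma(j-\ep-w)}{\Gamma(w+\ep)\Gamma(r-w)}\,x^{-w}\frac{\dd w}{2\pi i}\,.
\end{equation}
Let $H_j$ and $K_j$ be the hypergeometric functions $H$ and $K$ of appendix \ref{app:H}, for $\alpha=1-\ep$ and $\beta=j-\ep$. Their exponent at $x=1$ is $\nu=r-j-1+2\ep\ge1$, and $K_j(x)=0$ for $x\le1$. The reflection formula $1/\Gamma(w+\ep)=\Gamma(1-\ep-w)\sin\pi(w+\ep)/\pi$ gives
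\begin{equation}\label{G}
G_j(x)=\frac{e^{i\pi\ep}H_j(x+i0)-e^{-i\pi\ep}H_j(x-i0)}{2\pi i}
=\frac{\sin\pi\ep}{\pi}\,H_j(x\pm i0)+e^{\mp i\pi\ep}K_j(x)\,.
\end{equation}
By Lemma 2 in the appendix, the integral defining $G_j$ converges absolutely, and all functions in \eqref{G} are $O(x^{I-1/2})$. Together with \eqref{ubound}, this justifies the interchanges leading to \eqref{B}. The relation \eqref{Bdef} extends from $X>0$ to $\Re X>0$ by analyticity.

Equation \eqref{G} is the origin of the transseries parameter. To use it, let $B_{S,N}$ be the restriction of $B_S$ to $(N,N+1)$, and set
\begin{equation}\label{eta}
\eta_{S,N}(p)=\lambda^\ep p^{r-1}\sum_j\frac{u_{N,j}}{N^{j-\ep}}\,K_j\Big(\frac pN\Big)\,.
\end{equation}
We record four properties.
\begin{itemize}
\item[(a)] Each $B_{S,N}$ continues analytically along every path in $\CC\setminus\ZZ$. For fixed $\ep$ it is $O(c^{2\kappa})$ in a neighbourhood of a given path. Indeed, for large $M$ the argument $p/M$ stays in the unit disc, where $G_j=\frac{\sin\pi\ep}\pi H_j$ obeys the bound of Lemma 2. The finitely many other terms are hypergeometric. For the same reason, $B_{S,0}$ is a holomorphic function on $|p|<1$ plus $p^\ep$ times a polynomial.

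\item[(b)] For $\ep>0$, $N\ge1$ and $N-1<p<N+1$,
\begin{equation}\label{local}
B_S(p)=b_0(p)+\sgn(N-p)\,|N-p|^{2\ep}\,b_1(p)\,.
\end{equation}
Here $b_0$ and $b_1$ are holomorphic on $|p-N|<1$, and are $O(c^{2\kappa})$ on compact subsets for fixed $\ep$. To see this, note that only the terms $G_j(p/N)$ are singular in that disc. By Lemma 2, $H_j(z)$ is a holomorphic function plus $(1-z)^{2\ep}$ times a holomorphic function. In the first form of \eqref{G}, both parts are multiplied by $\sin(\pi\ep)/\pi$ when $x<1$. When $x>1$ we have $(1-x\mp i0)^{2\ep}=e^{\mp2\pi i\ep}(x-1)^{2\ep}$, so the singular part is multiplied by $-\sin(\pi\ep)/\pi$ instead.

\item[(c)] Continue $B_{S,N}$ to the upper or lower half-plane. By the second form of \eqref{G}, its boundary values for $p>N$ are
\begin{equation}\label{lateral}
B_{S,N}(p\pm i0)=B_S(p)-e^{\mp i\pi\ep}\sum_{M>N}\eta_{S,M}(p)\,.
\end{equation}
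These functions, and $B_S$ itself, are continuous in $p$ and in $\ep\in[0,\frac14)$. They are $O(c^{2\kappa}(1+p)^{r+I})$, uniformly in $N$ and $\ep$.

\item[(d)] At $\ep=0$ we have $G_j=K_j$, and $\eta_{S,N}(p)=\sum_ju_{N,j}(p-N)^{r-j-1}/\Gamma(r-j)$ for $p>N$. Each $B_{S,N}$ is then a polynomial of bounded degree.
\end{itemize}
The functions $G_j$ and $K_j$ are real for $x>0$. Hence $\overline{B_T(p)}$ is given by \eqref{B} with conjugated coefficients, and it has the same properties with $\overline{\eta_{T,N}}$ in place of $\eta_{S,N}$. For the constant series the properties hold trivially, with $\eta=0$.

\subsection{Non-perturbative completion in every mode}

We can now sum over images and obtain our main result.

\medskip\noindent
\textbf{Theorem 1.} \textit{Let $\varphi$ be an admissible seed, and let $R$ be the largest power of $y$ in it. For $0\le\ep<\frac14$ and every $\ell\in\ZZ$, the deformed Poincar\'e series satisfies
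\begin{equation}\label{main}
\Phi^\ep_\ell(y)-\varphi^\ep_\ell(y)=y^Re^{-2|\ell|y}\int_0^\infty e^{-4yt}\rho(t)\,\dd t\,,\qquad y>0\,,
\end{equation}
where $\rho$ is continuous and polynomially bounded. Its restriction $\rho_N$ to $(N,N+1)$ continues analytically along every path in $\CC\setminus\ZZ$. For $\ep>0$ the following statements hold.}
\begin{itemize}
\item[(i)] \textit{We have $\rho_0(t)=\sum_{j=0}^3\sum_{n\ge0}C_{j,n}t^{n+j\ep}$, convergent for $|t|<1$. This is the Borel transform of the perturbative series
\begin{equation}\label{pert}
\Phi^\ep_\ell(y)-\varphi^\ep_\ell(y)\sim y^Re^{-2|\ell|y}\sum_{j=0}^3\sum_{n\ge0}C_{j,n}\frac{\Gamma(n+j\ep+1)}{(4y)^{n+j\ep+1}}\,.
\end{equation}}
\item[(ii)] \textit{For each $N\ge1$ there are unique germs $h_0,h_1,h_2$, holomorphic at $t=N$, such that
\begin{equation}\label{left}
\rho_{N-1}(t)=h_0(t)+(N-t)^{2\ep}h_1(t)+(N-t)^{4\ep}h_2(t)\,.
\end{equation}
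On the next interval,
\begin{equation}\label{right}
\rho_N(t)=h_0(t)-(t-N)^{2\ep}h_1(t)+(t-N)^{4\ep}h_2(t)\,.
\end{equation}
Hence the formal series \eqref{pert} determines the function \eqref{main} exactly.}
\item[(iii)] \textit{Put $\rho_{-1}=0$. For either sign, \eqref{main} equals the transseries $\sum_{N\ge0}\mathcal T^\pm_N$, where
\begin{equation}\label{TN}
\mathcal T_N^\pm=y^Re^{-2|\ell|y}\int_N^\infty e^{-4yt}\,(\rho_N-\rho_{N-1})(t\pm i0)\,\dd t\,.
\end{equation}
The sum converges for all $y>0$, uniformly in $\ep$, and $\mathcal T_0^\pm=\mathcal S_\pm$ are the lateral Borel sums of \eqref{pert}. As $\ep\to0$, each $\mathcal T_N^\pm$ tends to $e^{-(2|\ell|+4N)y}$ times a Laurent polynomial in $y$. That polynomial is the coefficient of $q^{N+\ell_+}\bar q^{N+\ell_-}$ in the undeformed $\Phi-\varphi$.}
\end{itemize}

\noindent
\textit{Proof.} Take first a single term \eqref{adm}, with $R=r$, and define $\rho$ by \eqref{unfold}. With any of the bounds in (a)--(c), the sum over $c,d$ is dominated by $\sum_cc^{1-2r+2\kappa_S+2\kappa_T}$, which converges by \eqref{adm}. This proves \eqref{main}, and it allows us to continue and to decompose $\rho$ term by term.

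Near $t=0$, a factor of \eqref{unfold} with argument $t$ has the exponents $0$ and $\ep$ modulo non-negative integers, by (a). A factor with argument $t+|\ell|$, $\ell\ne0$, has the exponents $0$ and $2\ep$, by (b). This gives the form of $\rho_0$, and \eqref{pert} follows from Watson's lemma.

Near $t=N\ge1$, both factors are linear in $\chi=\sgn(N-t)|N-t|^{2\ep}$, by (b). Thus $\rho=h_0+\chi h_1+\chi^2h_2$, which is \eqref{left} and \eqref{right}. The three terms of \eqref{left} have the distinct monodromies $1$, $e^{4\pi i\ep}$ and $e^{8\pi i\ep}$ around $N$. They are therefore determined by $\rho_{N-1}$, and by induction $\rho_0$ determines every $\rho_N$.

For (iii), the sum $\sum_{N\le t}(\rho_N-\rho_{N-1})(t\pm i0)$ telescopes to $\rho(t)$. By (c), its terms are continuous in $\ep$ and bounded by a fixed polynomial in $t$. This gives uniform convergence and lets us send $\ep\to0$ inside \eqref{TN}. The function $\rho_0$ also grows only polynomially in the two half-planes, so the contour of $\mathcal T_0^\pm$ may be tilted, which gives $\mathcal S_\pm$. At $\ep=0$ each $\rho_N$ is a polynomial, by (d), and \eqref{TN} has the stated form.

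Finally, a term with $r<R$ is brought to the form \eqref{main} by applying $4\int_0^t$ to its $\rho$ a total of $R-r$ times. This preserves all the statements, because
\begin{equation}
\int_N^t\chi^j\,(t'-N)^n\,\dd t'=\frac{\chi^j\,(t-N)^{n+1}}{n+1+2j\ep}\,,\qquad j=0,1,2\,.
\end{equation}
The general case follows by linearity. \hfill$\square$

\medskip
The rule \eqref{right} does not depend on the seed, its depth or the mode. It also forces the deformed series to diverge. Suppose the undeformed $\Phi_\ell-\varphi_\ell$ has a non-zero term with $N\ge1$. Then $\mathcal T_N^\pm\ne0$ for small $\ep$. If the four power series in $\rho_0$ were entire, (ii) would give $\rho=\rho_0$ and $\mathcal T^\pm_N=0$. Hence \eqref{pert} diverges factorially for all small $\ep>0$.

Theorem 1 holds equally for Poincar\'e series of modular weights $(\mu,\bar\mu)$, where $\mu,\bar\mu\ge0$ are integers with even sum. The automorphy factor is $i^{\bar\mu-\mu}\lambda^{(\mu+\bar\mu)/2}X^{-\mu}\bar X^{-\bar\mu}$. It replaces $r$ by $r+\mu$ in $B_S$ and by $r+\bar\mu$ in $B_T$, and it improves the convergence in $c$.

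One does not need to know a seed of lower depth in order to apply the theorem.

\medskip\noindent
\textbf{Corollary.} \textit{Let $F$ be a modular-invariant polynomial in $y^{\pm1}$ and in elements of $\mathcal I$ and $\overline{\mathcal I}$. For any large enough integer $k$, the perturbative series \eqref{pert} of the seed $y^kF$, for $\ell\in\ZZ$ and small $\ep>0$, determine $F$.}

\medskip\noindent
\textit{Proof.} The seed is admissible by Lemma 1. By Theorem 1, its perturbative series determine the undeformed $\Phi-\varphi$. By modular invariance this equals $F$ times $\sum_{\gamma\ne1}y(\gamma\tau)^k$, which is a positive function independent of $F$. \hfill$\square$

\medskip
The iterated-integral representations of MGFs at any depth \cite{Brown,GKS} are of this form. So are all the $\FF\pm smk$, including those that contain integrals of cusp forms \cite{DKS2}.

\subsection{When one transseries parameter is not enough}\label{sec:defect}

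We now compare the exact answer with the prescription \eqref{avg}, for a single term $y^rS\overline T$. Abbreviate
\begin{equation}
\eta_S=\sum_{M>\ell_+}\eta_{S,M}(t+\ell_+)\,,\qquad\eta_T=\sum_{M>\ell_-}\eta_{T,M}(t+\ell_-)\,.
\end{equation}
By \eqref{unfold} and \eqref{lateral},
\begin{equation}
\rho_0(t\pm i0)=\sum_{c,d}e(\ell d/c)\lambda^r\big(B_S-e^{\mp i\pi\ep}\eta_S\big)\big(\overline{B_T}-e^{\mp i\pi\ep}\,\overline{\eta_T}\big)\,.
\end{equation}
The average \eqref{avg} maps the phases $1$, $e^{\mp i\pi\ep}$ and $e^{\mp2i\pi\ep}$ to $1$, $0$ and $-1$. Therefore
\begin{equation}\label{defect}
\Phi^\ep_\ell-\varphi^\ep_\ell=\mathcal S_{\rm av}+y^re^{-2|\ell|y}\int_0^\infty e^{-4yt}\sum_{c,d}e(\ell d/c)\,\lambda^r\,\eta_S\,\overline{\eta_T}\;\dd t\,.
\end{equation}
If $S=1$ or $T=1$ the last term vanishes, and the prescription of \cite{DKT} is exact at any depth and in every mode. If $S=T$ and $\ell=0$, the integrand is a sum of squares.

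As an example take the depth-two seed $y^r|S|^2$, with $S=\sum\sigma_{-3}(n)q^n$ and $r\ge4$. This $S$ has order one and transforms with the factor $(c\tau+d)^{-2}=-\lambda/X^2$. For $N\ge1$ the only non-zero coefficient in \eqref{H2} is thus $u_{N,-2}=-\lambda\,\sigma_{-3}(N)\,e(-Nd/c)$. By (d), on $1<t<2$ we have $|\eta_S|\to\lambda(t-1)^{r+1}/(r+1)!$ as $\ep\to0$. Using $\sum_{c,d}c^{-z}=\zeta(z-1)/\zeta(z)$, we find
\begin{equation}
\lim_{\ep\to0}\big(\Phi^\ep_0-\varphi^\ep_0-\mathcal S_{\rm av}\big)=\binom{2r+2}{r+1}\frac{(2\pi)^{2r+4}\,\zeta(2r+3)}{4^{2r+3}\,\zeta(2r+4)}\,\frac{q\bar q}{y^{r+3}}+O\big(y^r(q\bar q)^2\big)\,.
\end{equation}
For this seed the one-parameter prescription gives the wrong coefficient of $q\bar q$, even after the seed's own contribution $\varphi_0$ is added. The rule \eqref{right} is needed.

\section{Exact results at depth two}\label{sec:two}

For the seeds of \cite{DKT} the sum over images can be carried out in all non-perturbative sectors. We do this for complex parameters, where \eqref{H2} is not available, and then specialise to MGFs.

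\subsection{Fixing the transseries parameter}\label{sec:param}

Take the seed $y^rS$ with $S=\sum\sigma_a(n)n^bq^n$. Its $\bar q$ counterpart is obtained by $\ell\to-\ell$. Define
\begin{equation}
\alpha=1+b\,,\quad\beta=1+a+b\,,\quad\nu=r-\alpha-\beta\,,\quad2k=r+\nu+1\,,\quad\theta=\tfrac\pi2(a+2b)\,.
\end{equation}
We assume
\begin{equation}\label{range}
\Re r>1+\max(0,\Re\alpha,\Re\beta)\,,\qquad\Re\nu>0\,,\qquad a\ne0\,,\qquad\alpha,\beta,\nu\notin\ZZ\,,
\end{equation}
and pick $\kappa$ with $\max(0,\Re\alpha,\Re\beta)<\kappa<\Re r-1$. Then \eqref{Sbound} holds and the Poincar\'e series converges absolutely. For $0<\ep<\frac14$, the range \eqref{range} contains the deformed seeds of all $\FF\pm smk$ with $k>m$.

We use the following facts about the Estermann function $D(w;A/c)=\sum\sigma_a(n)e(nA/c)n^{-w}$, see \cite{Motohashi,FKL}. It is meromorphic, with polynomial growth in vertical strips. Its only poles are at $w=1$ and $w=1+a$, with residues $c^{a-1}\zeta(1-a)$ and $c^{-a-1}\zeta(1+a)$. For $\Re w<\min(\Re\alpha,\Re\beta)-1$, its functional equation reads in our variables
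\begin{align}
\lambda^{r-w}D(w-b;A/c)={}&\frac1\pi\Big(\frac{2\pi}c\Big)^{2k}\Gamma(\alpha-w)\Gamma(\beta-w)\label{Est}\\
&\times\sum_{M\ge1}\frac{\sigma_a(M)}{M^{\beta-w}}\Big[\cos\frac{\pi a}2\;e\Big(\frac{Md}c\Big)-\cos(\pi w-\theta)\;e\Big(-\frac{Md}c\Big)\Big]\,.\nn
\end{align}

We start from $S_\gamma(X)=\int_{\Re w=\kappa}\Gamma(w)\lambda^{-w}D(w-b;A/c)X^w\frac{\dd w}{2\pi i}$. We move the contour to $\Re w=\frac12-I$, with $I\ge1$ large enough for \eqref{Est} to apply. For $1\le X\le2$, the residues at $w=\alpha,\beta$ and the new integral are $O(c^{\Re(\alpha+\beta)-1})$, hence $O(c^{2\kappa})$. Interpolation, as below \eqref{shifted}, gives the same bound for the residues at $w=-n$. The constants
\begin{equation}
Z_\ell(n)=\sum_{c,d}e(\ell d/c)\,\lambda^{r+n}D(-b-n;A/c)
\end{equation}
are therefore given by absolutely convergent sums. In all other terms the sum over images is Ramanujan's
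\begin{equation}
\sum_{c,d}c^{-2k}e(Nd/c)=\frac{\sigma_{1-2k}(N)}{\zeta(2k)}\,,\qquad\sigma_z(-N):=\sigma_z(N)\,,\quad\sigma_z(0):=\zeta(-z)\,,
\end{equation}
which converges absolutely because $\Re 2k>2$.

We now invert the Laplace transform as in \eqref{B} and insert the result into \eqref{unfold}. With $p=t+\ell_+$, and with $H$ and $K$ as in appendix \ref{app:H}, we obtain
\begin{align}
\rho(t)=\frac{[p(p-\ell)]^{r-1}}{\Gamma(r)}\bigg\{Q_\ell(p)+\frac{(2\pi)^{2k}}{\pi\zeta(2k)}\sum_{M\ge1}\frac{\sigma_a(M)}{M^\beta}\Big[&\cos\frac{\pi a}2\,\sigma_{1-2k}(M+\ell)\,H\Big(-\frac pM\Big)\nn\\
&-\sigma_{1-2k}(M-\ell)\,W\Big(\frac pM\Big)\Big]\bigg\}\,.\label{rho2}
\end{align}
The residues are collected in
\begin{equation}
Q_\ell(p)=\frac{(2\pi)^{2r}\sigma_{1-2k}(\ell)}{\zeta(2k)}\bigg[\frac{\Gamma(\alpha)\zeta(1-a)}{\Gamma(r-\alpha)(4\pi^2p)^\alpha}+\frac{\Gamma(\beta)\zeta(1+a)}{\Gamma(r-\beta)(4\pi^2p)^\beta}\bigg]+\sum_{n=0}^{I-1}\frac{(-p)^nZ_\ell(n)}{n!\,\Gamma(r+n)}\,,
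\end{equation}
and the factor $\cos(\pi w-\theta)$ of \eqref{Est} has produced
\begin{equation}\label{W}
W(x)=\frac{e^{-i\theta}H(x+i0)+e^{i\theta}H(x-i0)}2=\cos\theta\;H(x\pm i0)+\pi\sigma_\pm K(x)\,,\qquad\sigma_\pm=\mp ie^{\pm i\theta}\,.
\end{equation}

On $0<t<1$, the function \eqref{rho2} is a finite sum of powers of $t$ times convergent power series. It is thus the Borel transform of the perturbative series of $\Phi_\ell-\varphi_\ell$. The only terms that are singular for $t>0$ are the $W(p/M)$ with $M>\ell_+$. They equal $\cos\theta\,H(p/M)$ on $0<t<1$, so they contribute $\cos\theta\,H(p/M\pm i0)$ to the lateral sums $\mathcal S_\pm$. By \eqref{W}, what is left over is $\pi\sigma_\pm K(p/M)$. Shifting the integration variable so that $p=M+t$, and using \eqref{K}, we arrive at the following statement.

\medskip\noindent
\textbf{Theorem 2.} \textit{In the range \eqref{range}, the Poincar\'e series with seed $y^r\sum\sigma_a(n)n^bq^n$ satisfies, for every $\ell\in\ZZ$ and $y>0$,
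\begin{equation}
\Phi_\ell-\varphi_\ell=\mathcal S_\pm+\sigma_\pm\,{\rm NP}_\ell\,,\qquad\mathcal S_+-\mathcal S_-=2i\cos\theta\;{\rm NP}_\ell\,,
\end{equation}
where $\sigma_\pm=\mp ie^{\pm i\theta}$ and
\begin{align}
{\rm NP}_\ell={}&-\frac{(2\pi)^{2k}\,y^r}{\Gamma(r)\Gamma(\nu+1)\zeta(2k)}\sum_{\substack{M,N\ge1\\M-N=\ell}}\sigma_a(M)M^b\,\sigma_{1-2k}(N)\,e^{-2(M+N)y}\nn\\
&\times\int_0^\infty e^{-4yt}\,t^\nu(N+t)^{r-1}\,\hyp\Big(-b,-a-b;\nu+1;-\frac tM\Big)\dd t\,.\label{NP}
\end{align}}

The case $\ell=0$ is the hypothesis \eqref{hyp}. Adding the $\bar q$ half of the seed only doubles both sides. The Borel transform in \cite{DKT} is normalised with a different Gamma function, but this does not affect the lateral sums. The identity is preserved by the analytic continuation in $(a,b,r)$ that \cite{DKT} use to define the zero mode of divergent Poincar\'e series.

\subsection{A closed formula and some examples}

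Let $k\ge m+2$ be an integer. We apply Theorem 2 to the deformed terms of \eqref{seed2}, which have $a=2m-1$, $b=-m-j-\ep$ and $r=k-j$. By Theorem 1(iii), the limit $\ep\to0$ can be taken sector by sector. In this limit $\sigma_\pm\to(-1)^{j+1}$ and $\nu\to k+j-1$, and the parameter $k$ of Theorem 2 tends to the integer $k$. The integrand of \eqref{NP} becomes $e^{-4yt}$ times a polynomial. For $M,N\ge1$, the coefficient of $q^M\bar q^N$ in $\FF+smk$ is therefore
\begin{equation}\label{LMN}
L_{M,N}=\sigma_{1-2m}(M)\,\sigma_{1-2k}(N)\,\psi(M,N)+(M\leftrightarrow N)\,,
\end{equation}
with the finite sum
\begin{equation}\label{psi}
\psi(M,N)=\frac{4M^{m-1}N^{k-1}}{\Gamma(m)\Gamma(k)}\sum_{j=1}^{m-1}\sum_{n,h\ge0}(-1)^{j+n+1}g_j\binom{k-j-1}h\frac{(1+j-m)_n(m+j)_n(k+j+n)_h}{n!\,(4My)^{j+n}\,(4Ny)^{j+h}}\,.
\end{equation}
The derivation treats each $j$ separately. It therefore also gives the coefficients of $\FF-smk$ for $k\ge m+2$: one uses the coefficients of the odd seed, includes $j=0$, and antisymmetrises in \eqref{LMN}.

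For the even functions, \eqref{LMN} remains true when $k=m$ or $k=m+1$. To see this, consider the $q^M\bar q^N$ component of \eqref{Lap},
\begin{equation}\label{ODE}
\Big[y^2\big(\partial_y^2-4(M+N)\partial_y+16MN\big)-s(s-1)\Big]L_{M,N}={\rm E}_{m,M}{\rm E}_{k,N}+{\rm E}_{m,N}{\rm E}_{k,M}\,.
\end{equation}
Fix $m,M,N$ and $k-s$, insert \eqref{LMN}, and multiply by $\Gamma(k)$. By \eqref{EkN}, \eqref{gj} and \eqref{psi}, the coefficient of each power of $y$ on either side is a finite sum of terms $k^nx^k$ with $x>0$. Two such sums that agree for all large integers $k$ agree identically, so \eqref{LMN} solves \eqref{ODE} for all $k\ge m$. The true coefficient is a Laurent polynomial \cite{DKS2}. The operator in \eqref{ODE} is injective on Laurent polynomials, as one sees from the highest power of $y$. This proves the claim.

The first few cases of \eqref{psi} are
\begin{align}
\FF+222:&\qquad\psi=\frac1{4y^2}\,,&
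\FF+233:&\qquad\psi=\frac{MN}{16y^2}+\frac{M+N}{16y^3}+\frac1{32y^4}\,,\nn\\
\FF+323:&\qquad\psi=\frac N{8y^2}+\frac1{8y^3}\,,&
\FF+433:&\qquad\psi=\frac{MN}{16y^2}+\frac{M+N}{16y^3}+\frac9{128y^4}\,.
\end{align}
For $M=N$ they reproduce the corresponding zero-mode examples of \cite{DKT}.

\section{Conclusions}\label{sec:conc}

We have proved Cheshire cat resurgence for Poincar\'e series whose seeds are built from iterated integrals of modular forms, at any depth and in every Fourier mode. The only input is that the modular images of an iterated integral are again $q$-series, up to powers of $c\tau+d$. The deformation turns their exponentials into branch points of the Borel transform, and it fixes how each branch point is crossed. For the seeds of \cite{DKT} this yields the transseries parameter that was postulated there. For seeds with both holomorphic and antiholomorphic factors a second exponent appears, and the single parameter has to be replaced by the rule \eqref{right}.

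Our results have some limitations. Theorem 1 requires the inequality \eqref{adm}. Functions whose natural seeds violate it are reached through the Corollary, which proves that they are determined but does not lower the depth of the seed. We have not evaluated the constants $Z_\ell(n)$ for $\ell\ne0$, through which the L-values of \cite{DKS2,DGW,FKL} should enter. We have also not treated the Bessel seeds of \cite{DT}, which describe the $D^6R^4$ coupling and do not factorise as $y^rS\overline T$. It would be interesting to find the analogue of \eqref{right} for them.

\appendix

\section{Fourier modes as Laplace integrals}\label{app:unfold}

In $\int_0^1\Phi\,e(-\ell\tau_1)\dd\tau_1$, the sum over $d$ within a residue class modulo $c$ extends the integral to the real line. Put $x=\tau_1+d/c$, so that $X=2y-2\pi ix$. By \eqref{X},
\begin{equation}
\Phi_\ell-\varphi_\ell=y^r\sum_{c,d}e(\ell d/c)\,\lambda^r\int_{\mathbb R}e(-\ell x)\,X^{-r}S_\gamma(X)\;\overline{X^{-r}T_\gamma(X)}\,\dd x\,.
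\end{equation}
By \eqref{Bdef}, $X^{-r}S_\gamma=\int_0^\infty e(px)\,e^{-2yp}B_S(p)\,\dd p$ is the Fourier transform of a square-integrable function. Parseval's identity turns the $x$-integral into
\begin{equation}
\int_{\ell_+}^\infty e^{-2y(2p-\ell)}B_S(p)\,\overline{B_T(p-\ell)}\,\dd p\,.
\end{equation}
Setting $p=t+\ell_+$ gives \eqref{unfold}. For $T=1$ the argument also applies to complex $r$. In that case the last factor of the $x$-integrand is $\bar X^{-r}$, and $\overline{B_T(p)}$ is to be read as $p^{r-1}/\Gamma(r)$.

\section{A Mellin--Barnes Lemma}\label{app:H}

Let $I\ge1$ be an integer. Suppose that $\Re r>0$, that $\Re\alpha,\Re\beta>\frac12-I$, and that $\nu=r-\alpha-\beta$ has positive real part. For $|\arg(-z)|\le\pi$ define
\begin{equation}\label{Hdef}
H(z)=\int_{\Re w=\frac12-I}\frac{\Gamma(w)\Gamma(\alpha-w)\Gamma(\beta-w)}{\Gamma(r-w)}\,(-z)^{-w}\frac{\dd w}{2\pi i}\,.
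\end{equation}
At $z=x\pm i0$ with $x>0$, the last factor is $e^{\pm i\pi w}x^{-w}$. Define also $K(x)=0$ for $0\le x\le1$, and
\begin{equation}\label{K}
K(x)=\frac{x^{1-r}(x-1)^\nu}{\Gamma(\nu+1)}\,\hyp(1-\alpha,1-\beta;\nu+1;1-x)\,,\qquad x>1\,.
\end{equation}

\medskip\noindent
\textbf{Lemma 2.} \textit{The integral \eqref{Hdef} converges absolutely and defines a holomorphic function on $\CC\setminus[1,\infty)$. Up to and including both banks of the cut, $H$ is continuous in $z$ and in the parameters, and $H(z)=O(|z|^{I-1/2})$ locally uniformly in the parameters. For $x>0$,
\begin{equation}\label{disc}
H(x+i0)-H(x-i0)=2\pi i\,K(x)\,.
\end{equation}
If $\alpha,\beta,\nu\notin\ZZ$, then $H$ continues along every path in $\CC\setminus\{0,1\}$, and on $|z-1|<1$ it is a holomorphic function plus $(1-z)^\nu$ times a holomorphic function.}

\medskip\noindent
\textit{Proof.} By Stirling's formula, the ratio of Gamma functions is $O(|w|^{-1-\Re\nu}e^{-\pi|\Im w|})$ on the contour. Also $|(-z)^{-w}|\le|z|^{I-1/2}e^{\pi|\Im w|}$. This gives convergence, continuity and the bound. For $|z|<1$, closing the contour to the left gives
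\begin{equation}
H(z)=\sum_{n\ge I}\frac{\Gamma(\alpha+n)\Gamma(\beta+n)}{n!\,\Gamma(r+n)}\,z^n\,,
\end{equation}
so $H$ is holomorphic across $[0,1)$. For $\alpha,\beta\notin\ZZ$ this is $\frac{\Gamma(\alpha)\Gamma(\beta)}{\Gamma(r)}\hyp(\alpha,\beta;r;z)$ minus a polynomial. The remaining statements are then the discontinuity formula, Euler's transformation and the connection formula at $z=1$ for Gauss' function \cite[15.2.3, 15.8.1, 15.8.4]{DLMF}. Equation \eqref{disc} extends to the other parameter values by continuity. \hfill$\square$

\end{document}
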